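\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\repdim}{\operatorname{repdim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\XX}{\mathbb{X}}
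\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Auslander generators for higher hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16E10}
\keywords{representation dimension, Auslander generator, $d$-representation-infinite algebra, tensor product, trivial extension}

\begin{abstract}
We prove that every $d$-representation-infinite algebra has representation dimension at most $d+2$, using the generator-cogenerator formed by the injective modules and the cosyzygies of the algebra. Together with lower bounds of Herschend, Iyama and Oppermann, this shows that the representation dimension is exactly $d+2$ for all $d$-representation-tame algebras over a perfect field, and exactly $4$ for all $2$-representation-infinite algebras. We also obtain the value $d+2$ for any tensor product of $d$ path algebras of connected acyclic non-Dynkin quivers, which Ringel had proved for bipartite quivers, and for its trivial extension.
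\end{abstract}

\maketitle

\section{Our results}

Auslander's representation dimension \cite{A} links the representation type of an algebra to the finitistic dimension \cite{IT}, to dimensions of triangulated categories \cite{Ro2} and to the geometry of families of modules \cite{KK,O}. It is always finite \cite{I} and can be arbitrarily large \cite{Ro1}. General lower bounds are due to Rouquier and Oppermann \cite{Ro1,O}. Exact values greater than three are harder to obtain, because they also require the construction of a suitable module. We give such a construction for the hereditary algebras of higher Auslander-Reiten theory.

Throughout, algebras are finite dimensional over a field $k$, and their modules are finitely generated right modules. We write $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$, and we put $\pd 0=-1$. The letter $d$ denotes a positive integer.

The \emph{representation dimension} of an algebra $\Lambda$ is
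\[\repdim\Lambda:=\min\{\gldim\End_\Lambda(M)\mid M\in\mod\Lambda,\ \Lambda\oplus D\Lambda\in\add M\},\]
and a module attaining the minimum is an \emph{Auslander generator}. Auslander showed that a representation-infinite hereditary algebra $H$ has representation dimension $3$, with Auslander generator $H\oplus DH$. For a tensor product of $d$ such algebras over a perfect field, Xi's inequality \cite{X} gives the upper bound $3d$. Ringel \cite[(9.4)]{Ri} proved that the exact value is $d+2$ when the factors are path algebras of \emph{bipartite} quivers. The following module allows us to drop this restriction.

\begin{definition}
Let $\Lambda$ be an algebra with $\gldim\Lambda\le d$. Its \emph{cosyzygy generator} is
\[M_\Lambda:=D\Lambda\oplus\Lambda\oplus\Omega^{-1}\Lambda\oplus\cdots\oplus\Omega^{-(d-1)}\Lambda,\]
where $\Omega^{-1}X$ is the cokernel of an injective envelope of $X$.
\end{definition}

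We denote by $T(\Lambda)=\Lambda\ltimes D\Lambda$ the trivial extension of $\Lambda$.

\begin{theorem}\label{main kQ}
Let $Q_1,\ldots,Q_d$ be finite connected acyclic quivers, none of them Dynkin, and let $\Lambda=kQ_1\otimes\cdots\otimes kQ_d$.
\begin{enumerate}[\rm(a)]
\item $\repdim\Lambda=d+2$, and $M_\Lambda$ is an Auslander generator.
\item $\repdim T(\Lambda)=d+2$.
\end{enumerate}
\end{theorem}

The upper bound does not depend on the tensor product structure, and its natural setting is the following. For an algebra $\Lambda\ne0$ with $\gldim\Lambda\le d$, consider the autoequivalence
\[\nu_d^{-1}:=\RHom_\Lambda(D\Lambda,-)[d]\]
of $\Db(\mod\Lambda)$. Following Herschend, Iyama and Oppermann \cite{HIO}, we call $\Lambda$ \emph{$d$-representation-infinite} if $\nu_d^{-j}(\Lambda)\in\mod\Lambda$ for all $j\ge0$. Such an algebra is \emph{$d$-representation-tame} if the tensor algebra of the $\Lambda$-bimodule $\Ext^d_\Lambda(D\Lambda,\Lambda)$ is module-finite over a commutative noetherian ring. We use three results from their paper.
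\begin{enumerate}[$\bullet$]
\item The algebra $\Lambda$ in Theorem \ref{main kQ} is $d$-representation-infinite \cite[Example 2.12]{HIO}.
\item If $\Lambda$ is $d$-representation-infinite and $d\ge2$, then $\repdim\Lambda\ge4$ \cite[Theorem 7.4]{HIO}.
\item If $\Lambda$ is $d$-representation-tame and $k$ is perfect, then $\repdim\Lambda\ge d+2$ \cite[Theorem 7.5]{HIO}.
\end{enumerate}
These results leave the value of $\repdim\Lambda$ undetermined, even in the tame case and for $d=2$. Auslander's module $\Lambda\oplus D\Lambda$ only gives the upper bound $2d+1$, see Section \ref{naive}. As far as we know, the bound $d+2$ was available only for special families, such as Beilinson algebras \cite{O} and the algebras treated in \cite{Ri}. Our main theorem establishes it in general.

\begin{theorem}\label{main d}
Let $\Lambda$ be an algebra satisfying
\begin{equation}\label{H}
\gldim\Lambda\le d\quad\text{and}\quad\Ext^i_\Lambda(D\Lambda,\Lambda)=0\ \text{ for }0<i<d.
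\end{equation}
\begin{enumerate}[\rm(a)]
\item We have $\repdim\Lambda\le\gldim\End_\Lambda(M_\Lambda)\le d+2$.
\item Every $d$-representation-infinite algebra $\Lambda$ satisfies \eqref{H}, and in this case $\gldim\End_\Lambda(M_\Lambda)=d+2$.
\end{enumerate}
\end{theorem}

The proof begins, like the arguments for representation dimension three in \cite{A} and \cite[(4.4)]{Ri}, by separating a module into the trace of the injectives and the corresponding quotient. The new step concerns the trace, which is a cosyzygy of another module. We resolve that module by induction and then apply an exact cosyzygy functor to the whole resolution. This does not increase the length, and Proposition \ref{suspension} shows that it preserves the required relative exactness.

Theorem \ref{main d} yields the following exact values.

\begin{theorem}\label{main exact}
In each of the following cases, $\repdim\Lambda=d+2$ and $M_\Lambda$ is an Auslander generator.
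\begin{enumerate}[\rm(a)]
\item $k$ is perfect and $\Lambda$ is $d$-representation-tame.
\item $d=2$ and $\Lambda$ is $2$-representation-infinite.
\item $k$ is algebraically closed, $\Lambda=\End_\XX(\TT)$ for a tilting bundle $\TT$ on a smooth projective variety $\XX$ of dimension $d$, and $\gldim\Lambda\le d$.
\end{enumerate}
In case {\rm(c)} we also have $\repdim T(\Lambda)=d+2$.
\end{theorem}

The assertions on trivial extensions rest on a general inequality. For hereditary algebras it recovers a result of Coelho and Platzeck \cite{CP}.

\begin{theorem}\label{main T}
Every algebra $A$ satisfies
\[\repdim T(A)\le\max\{\repdim A,\ \gldim A+2\}.\]
\end{theorem}

It is conjectured in \cite[Conjecture 7.2]{HIO} that $\repdim\Lambda\ge d+2$ for all $d$-representation-infinite algebras. We do not prove this lower bound in general for $d\ge3$. By Theorem \ref{main d}, it is equivalent to the statement that $M_\Lambda$ is always an Auslander generator.

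\section{Preliminaries}

\subsection{Relative resolutions}
Let $M\in\mod\Lambda$. A complex $C$ of modules is \emph{$M$-exact} if $\Hom_\Lambda(M,C)$ is exact. When $M$ is a generator, an \emph{$M$-resolution of length $r$} of a module $X$ is an $M$-exact, and hence exact, complex
\[0\to M_r\to\cdots\to M_1\to M_0\to X\to0\]
with all $M_i\in\add M$. Zero terms are allowed. Part (a) of the next lemma goes back to Auslander \cite{A}; see \cite{EHIS} and \cite[(4.3)]{Ri}.

\begin{lemma}\label{Auslander}
Let $M$ be a generator-cogenerator of $\mod\Lambda$, and let $r\ge0$.
\begin{enumerate}[\rm(a)]
\item $\gldim\End_\Lambda(M)\le r+2$ if and only if every $\Lambda$-module has an $M$-resolution of length $r$.
\item Suppose that $r\ge1$ and that some module $X$ has an $M$-resolution of length $r$ in which $M_r\to M_{r-1}$ is not a split monomorphism. Then $\gldim\End_\Lambda(M)\ge r+2$.
\end{enumerate}
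\end{lemma}

\begin{proof}
We only prove (b). The functor $\Hom_\Lambda(M,-)$ is fully faithful on $\add M$. It therefore produces a projective resolution of $\Hom_\Lambda(M,X)$ whose leftmost map does not split, so this module has projective dimension $r$. Thus $X$ has no $M$-resolution of length $r-1$, and (a) applies.
\end{proof}

\subsection{Lower bounds from families of modules}
Here we recall, with proofs, the form of Oppermann's lattice criterion \cite{O} that we need; see also \cite[(6.3)]{Ri}. The first statement is a version of the ghost lemma, as in \cite{Ro2}.

\begin{proposition}[cf.\ \cite{O,Ro2}]\label{ghost}
Assume that for each $N\in\mod\Lambda$ there are a module $X$ and $N$-exact short exact sequences
\[\xi_i\colon\ 0\to X\to E_i\to X\to0\qquad(1\le i\le d)\]
with $\xi_d\cdots\xi_1\ne0$ in $\Ext^d_\Lambda(X,X)$. Then $\repdim\Lambda\ge d+2$ and $\repdim T(\Lambda)\ge d+2$.
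\end{proposition}

\begin{proof}
Fix $N$, and take $X$ as in the assumption. We claim that, whenever there is an exact sequence
\[0\to N_{r-1}\to\cdots\to N_0\to Y\to0\]
with $N_i\in\add N$, we have $\zeta_r\cdots\zeta_1f=0$ for all $f\colon Y\to X$ and all $N$-exact self-extensions $\zeta_1,\ldots,\zeta_r$ of $X$. For $r=0$ we have $Y=0$. For $r\ge1$, let $\sigma$ be the class of $0\to Y'\to N_0\to Y\to0$. The composite $N_0\to Y\to X$ lifts to the middle term of $\zeta_1$. Hence $\zeta_1f=f'\sigma$ for some $f'\colon Y'\to X$, and $\zeta_r\cdots\zeta_2f'=0$ by induction. This proves the claim.

Taking $f=1_X$, we see that there is no exact sequence
\begin{equation}\label{short}
0\to N_{d-1}\to\cdots\to N_0\to X\to0\quad\text{with }N_i\in\add N.
\end{equation}
So $\repdim\Lambda\ge d+2$ by Lemma \ref{Auslander}(a).

Now let $N'$ be a generator-cogenerator over $T(\Lambda)$, and let $N$ be its restriction to the subalgebra $\Lambda$. Regard the corresponding $X$ as a $T(\Lambda)$-module via $T(\Lambda)\to\Lambda$. An $N'$-resolution of $X$ of length $d-1$ would restrict to a sequence \eqref{short}. Hence $\repdim T(\Lambda)\ge d+2$.
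\end{proof}

The sequences $\xi_i$ will come from the following observation.

\begin{lemma}[cf.\ \cite{O}]\label{generic}
Let $R$ be a commutative noetherian domain containing $k$, and let $L$ be an $R\otimes\Lambda$-module which is finitely generated projective over $R$. For each $N\in\mod\Lambda$ there is $0\ne h\in R$ such that the functor $Z\mapsto\Hom_\Lambda(N,Z\otimes_RL)$ is exact on $R_h$-modules.
\end{lemma}

\begin{proof}
A presentation $\Lambda^b\to\Lambda^a\to N\to0$ induces an $R$-linear map $\varphi\colon L^a\to L^b$, and the functor in question is $Z\mapsto\Ker(Z\otimes_R\varphi)$. Choose $h\neq0$ such that $(\Cok\varphi)_h$ is projective over $R_h$. Then the image and the kernel of $\varphi_h$ are direct summands of $L_h^b$ and $L_h^a$. On $R_h$-modules our functor is thus the tensor product with the projective module $\Ker\varphi_h$.
\end{proof}

\section{Cosyzygies of relative resolutions}

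We need a functorial version of $\Omega^{-1}$. For $X\in\mod\Lambda$, let $EX:=\Hom_k(\Lambda,X)$, with the action $(fa)(b)=f(ab)$. This is a direct sum of copies of $D\Lambda$. The monomorphism $x\mapsto(b\mapsto xb)$ defines a natural exact sequence
\begin{equation}\label{Sigma}
0\to X\to EX\to\Sigma X\to0.
\end{equation}
The functor $E$ is exact, and so is $\Sigma$ by the snake lemma. Moreover, $\Sigma$ preserves injective modules, and $\Sigma^iX$ is the direct sum of $\Omega^{-i}X$ and an injective module. For $r\ge0$ put
\[\MM_r:=\add(D\Lambda\oplus\Lambda\oplus\Sigma\Lambda\oplus\cdots\oplus\Sigma^r\Lambda).\]
Then $\Sigma\MM_r\subset\MM_{r+1}$, and $\MM_{d-1}=\add M_\Lambda$ if $\gldim\Lambda\le d$.

\begin{definition}
A complex is \emph{strictly exact} if it is $G$-exact for $G=D\Lambda$ and for $G=\Sigma^i\Lambda$ for all $i\ge0$. A module $X$ is \emph{$r$-resolved} if there is a strictly exact complex
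\[0\to C_d\to\cdots\to C_0\to X\to0\quad\text{with }C_0,\ldots,C_d\in\MM_r.\]
\end{definition}

Note that the length is always $d$; the number $r$ only restricts the terms. The key to Theorem \ref{main d} is the next proposition, which holds over any algebra.

\begin{proposition}\label{suspension}
Let $C$ be a strictly exact complex such that $\Ext^1_\Lambda(D\Lambda,Y)=0$ for every term $Y$ of $C$. Then $\Sigma C$ is strictly exact.
\end{proposition}

\begin{proof}
We use twice that, in an exact sequence $0\to V_1\to V_2\to V_3\to V_4\to0$ of complexes, exactness of any three of the $V_i$ implies exactness of the fourth. We write $\Ext^1_\Lambda(G,C)$ for the complex obtained by applying $\Ext^1_\Lambda(G,-)$ to each term of $C$.

Since $C$ is exact, it is contractible as a complex of vector spaces. Hence $EC$ is contractible as a complex of $\Lambda$-modules. Let $G$ be $D\Lambda$ or one of the $\Sigma^i\Lambda$. From \eqref{Sigma} we obtain an exact sequence of complexes
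\[0\to\Hom_\Lambda(G,C)\to\Hom_\Lambda(G,EC)\to\Hom_\Lambda(G,\Sigma C)\to\Ext^1_\Lambda(G,C)\to0.\]
The first two complexes are exact, so it is enough to check that $\Ext^1_\Lambda(G,C)$ is exact.

For $G=\Lambda$ and $G=D\Lambda$ this complex is zero. Otherwise $G=\Sigma G'$ with $G'=\Sigma^{i-1}\Lambda$. As $EG'\in\add D\Lambda$, we have $\Ext^1_\Lambda(EG',C)=0$. Thus \eqref{Sigma} for $G'$ gives an exact sequence of complexes
\[0\to\Hom_\Lambda(G,C)\to\Hom_\Lambda(EG',C)\to\Hom_\Lambda(G',C)\to\Ext^1_\Lambda(G,C)\to0.\]
The first three are exact because $C$ is strictly exact, and hence so is the last.
\end{proof}

For the rest of this section, assume that $\Lambda$ satisfies \eqref{H}. Let
\[\nu^-:=\Hom_\Lambda(D\Lambda,-)\colon\mod\Lambda\to\mod\Lambda.\]
This functor restricts to an equivalence $\add D\Lambda\to\add\Lambda$, and it induces a bijection
\begin{equation}\label{yoneda}
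\Hom_\Lambda(I,X)\simeq\Hom_\Lambda(\nu^-I,\nu^-X)
\end{equation}
for $I$ injective and $X$ arbitrary. We denote by $tX$ the sum of the images of all morphisms $D\Lambda\to X$. Part (a) of the following lemma is a variant of \cite[Lemma 3.5]{HIO}.

\begin{lemma}\label{projectives}
\begin{enumerate}[\rm(a)]
\item An indecomposable projective module $P$ is injective or satisfies $\nu^-P=0$.
\item For every module $X$ there is a projective resolution
\[0\to P_d\to\cdots\to P_0\to X/tX\to0\]
with $\nu^-P_i=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an injective resolution $0\to P\to I^0\to\cdots\to I^d\to0$. By \eqref{H}, the sequence
\[0\to\nu^-P\to\nu^-I^0\to\cdots\to\nu^-I^d\to\Ext^d_\Lambda(D\Lambda,P)\to0\]
is exact. The image of $\nu^-I^0\to\nu^-I^1$ is a $d$-th syzygy, hence projective. So $\nu^-P$ is a direct summand of $\nu^-I^0$ on which this map vanishes. It corresponds to a direct summand $I$ of $I^0$ on which $I^0\to I^1$ vanishes, and therefore $I\subset P$. If $\nu^-P\ne0$, then $I\ne0$ and $P=I$.

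(b) By (a) there is an idempotent $e$ such that $e\Lambda$ is injective and $\nu^-((1-e)\Lambda)=0$. In particular $(1-e)\Lambda e=\Hom_\Lambda(e\Lambda,(1-e)\Lambda)=0$. If a module $Y$ satisfies $Ye=0$, then its projective cover lies in $\add(1-e)\Lambda$, and consequently $(\Omega Y)e=0$. Since $e\Lambda$ is injective, we have $Xe\subset tX$. Hence all terms of the minimal projective resolution of $X/tX$ lie in $\add(1-e)\Lambda$.
\end{proof}

\begin{lemma}\label{glue}
Let $X\in\mod\Lambda$ and $r\ge0$.
\begin{enumerate}[\rm(a)]
\item For an injective module $J$, the module $X$ is $r$-resolved if and only if $X\oplus J$ is.
\item If $tX$ is $r$-resolved, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For one direction, add the contractible complex $J\xrightarrow{1}J$. Conversely, let $\varepsilon\colon C_0\to X\oplus J$ be the last map of a strictly exact complex as in the definition. The inclusion of $J$ lifts to a map $s\colon J\to C_0$. Then $C_0=\varepsilon^{-1}(X)\oplus s(J)$, and $C_1$ maps into $\varepsilon^{-1}(X)$. Thus $s(J)\to J$ is a direct summand of the complex, and the complement shows that $X$ is $r$-resolved.

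(b) Let $C=(0\to C_d\to\cdots\to C_0\to tX\to0)$ be strictly exact with $C_i\in\MM_r$, and take the projective resolution of $X/tX$ from Lemma \ref{projectives}(b). The horseshoe construction only requires the terms resolving the quotient to be projective. It gives an exact complex
\[C'=(0\to C_d\oplus P_d\to\cdots\to C_0\oplus P_0\to X\to0)\]
containing $C$ as a subcomplex. In particular $C'$ is $\Lambda$-exact.

Let $G$ be $D\Lambda$ or $\Sigma^i\Lambda$ with $i\ge1$. Then $G$ is a quotient of an injective module, so $\Hom_\Lambda(G,P_j)=0$ for all $j$ and $\Hom_\Lambda(G,X)=\Hom_\Lambda(G,tX)$. Hence $\Hom_\Lambda(G,C')=\Hom_\Lambda(G,C)$, which is exact.
\end{proof}

We combine these results in an induction on the projective dimension of $\nu^-X$.

\begin{proposition}\label{induction}
Let $0\le r\le d-1$. Every module $X$ with $\pd\nu^-X\le r-1$ is $r$-resolved.
\end{proposition}

\begin{proof}
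If $r=0$, then $tX=0$, and Lemma \ref{glue}(b) applies.

Let $r\ge1$, and take a minimal right $(\add D\Lambda)$-approximation $f\colon I\to X$. Its image is $tX$, so we have an exact sequence
\begin{equation}\label{K}
0\to K\to I\to tX\to0.
\end{equation}
The map $\nu^-f\colon\nu^-I\to\nu^-(tX)=\nu^-X$ is surjective, and $I$ is injective. Therefore
\[\Ext^1_\Lambda(D\Lambda,K)=0.\]
By \eqref{yoneda}, the map $\nu^-f$ is right minimal, hence a projective cover. Its kernel is $\nu^-K$, so $\pd\nu^-K\le r-2$. By induction there is a strictly exact complex
\[C=(0\to C_d\to\cdots\to C_0\to K\to0)\quad\text{with }C_j\in\MM_{r-1}.\]
For $0\le i\le r-1$ we have $0<i+1<d$, and \eqref{H} gives
\[\Ext^1_\Lambda(D\Lambda,\Sigma^i\Lambda)\simeq\Ext^{i+1}_\Lambda(D\Lambda,\Lambda)=0.\]
So $\Ext^1_\Lambda(D\Lambda,-)$ vanishes on every term of $C$. By Proposition \ref{suspension}, the complex $\Sigma C$ is strictly exact, which shows that $\Sigma K$ is $r$-resolved.

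The dual of Schanuel's lemma, applied to \eqref{K} and to \eqref{Sigma} for $K$, gives
\[tX\oplus EK\simeq\Sigma K\oplus I.\]
Hence $tX$ is $r$-resolved by Lemma \ref{glue}(a), and so is $X$ by Lemma \ref{glue}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main d}]
(a) By Lemma \ref{Auslander}(a), it is enough to show that every module $X$ is $(d-1)$-resolved. If $d=1$, then $tX$ is injective, and this follows from Lemma \ref{glue}.

Let $d\ge2$. An injective copresentation $0\to X\to I^0\to I^1$ exhibits $\nu^-X$ as the kernel of a map between projective modules. Thus $\pd\nu^-X\le d-2$, and we apply Proposition \ref{induction} with $r=d-1$.

(b) Let $\Lambda$ be $d$-representation-infinite. For $j\ge0$ and $i\ne d$ we have
\begin{equation}\label{vanishing}
\Ext^i_\Lambda(D\Lambda,\nu_d^{-j}(\Lambda))=H^{i-d}(\nu_d^{-j-1}(\Lambda))=0.
\end{equation}
For $j=0$ this gives \eqref{H}. The module $Y:=\nu_d^{-1}(\Lambda)$ has projective dimension $d$, because
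\[\Ext^d_\Lambda(Y,\Lambda)\simeq\Hom_{\Db(\mod\Lambda)}(\Lambda,\nu_d(\Lambda)[d])\simeq D\Lambda\ne0.\]
By \eqref{vanishing} with $i=0$, a quotient of an injective module has no nonzero morphism to $\Lambda$ or to $Y$. Hence the minimal projective resolution of $Y$ is an $M_\Lambda$-resolution of length $d$. Its leftmost map does not split, so the assertion follows from (a) and Lemma \ref{Auslander}(b).
\end{proof}

\section{Resolutions over trivial extensions}

Let $A$ be an algebra and $T=T(A)$. We identify $A$-modules with the $T$-modules annihilated by $DA$. For $X\in\mod T$ put
\[X^\circ:=\{x\in X\mid x\cdot DA=0\}\quad\text{and}\quad\overline X:=X/X^\circ.\]
Both are $A$-modules, since $X\cdot DA\subset X^\circ$. As $DA$ is a faithful left $A$-module, we have $(P\otimes_AT)^\circ=P\otimes_ADA$ for every projective $A$-module $P$.

\begin{proposition}\label{lift}
Let $M$ be a generator-cogenerator of $\mod A$, let $X\in\mod T$ and let $r\ge0$. If $X^\circ$ has an $M$-resolution of length $r$ and $\pd_A\overline X\le r-1$, then $X$ has a $(T\oplus M)$-resolution of length $r$.
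\end{proposition}

\begin{proof}
If $r=0$, then $X=X^\circ\in\add M$. Let $r\ge1$. Denote by $f\colon M_0\to X^\circ$ the last map of the given resolution, and by $p\colon P\to\overline X$ a projective cover over $A$. An $A$-linear lift $P\to X$ of $p$ extends to a $T$-linear map $q\colon P\otimes_AT\to X$. We obtain an exact sequence
\begin{equation}\label{step}
0\to Y\to(P\otimes_AT)\oplus M_0\xrightarrow{(q,f)}X\to0.
\end{equation}
It is $(T\oplus M)$-exact, since every morphism $M\to X$ has its image in $X^\circ$ and therefore factors through $f$.

The map $(q,f)$ restricts to a surjection
\[g\colon(P\otimes_ADA)\oplus M_0\to X^\circ\]
with kernel $Y^\circ$, and it induces $p$ on the quotients. The snake lemma gives $\overline Y\simeq\Ker p$, so $\pd_A\overline Y\le r-2$.

The $A$-module $P\otimes_ADA$ is injective and thus lies in $\add M$. So the restriction of $g$ to it factors through $f$, and
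\[Y^\circ\simeq(P\otimes_ADA)\oplus\Ker f.\]
This module has an $M$-resolution of length $r-1$. By induction, $Y$ has a $(T\oplus M)$-resolution of length $r-1$, which we splice with \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main T}]
If $A$ is semisimple, then $T$ is representation-finite, so $\repdim T\le2$. We may therefore assume $1\le\gldim A<\infty$. Let $r+2$ be the right-hand side of the inequality, and let $M$ be an Auslander generator for $A$.

Let $X\in\mod T$. By Lemma \ref{Auslander}(a), the module $X^\circ$ has an $M$-resolution of length $r$. If $I$ is an injective envelope of the $A$-module $X^\circ$, then $x\mapsto(\phi\mapsto x\phi)$ gives a monomorphism
\[\overline X\to\Hom_A(DA,X^\circ)\subset\Hom_A(DA,I)\]
into a projective $A$-module. Since $1\le\gldim A\le r$, we get $\pd_A\overline X\le r-1$. So $X$ has a $(T\oplus M)$-resolution of length $r$ by Proposition \ref{lift}. As $T$ is selfinjective, $T\oplus M$ is a generator-cogenerator, and Lemma \ref{Auslander}(a) finishes the proof.
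\end{proof}

\section{Exact values}

It remains to match the upper bounds with lower bounds. That the lattice criterion is compatible with tensor products was observed by Ringel and Oppermann, see \cite[(7.1)]{Ri}. We give the argument over an arbitrary field.

\begin{proof}[Proof of Theorem \ref{main kQ}]
Since $\Lambda$ is $d$-representation-infinite, Theorems \ref{main d} and \ref{main T} give $\gldim\End_\Lambda(M_\Lambda)=d+2$ and $\repdim T(\Lambda)\le d+2$. So it is enough to verify the assumption of Proposition \ref{ghost}.

Each $Q_i$ has an extended Dynkin subquiver. Hence there is a fully faithful exact $k$-linear functor from Kronecker modules to $\mod kQ_i$ \cite{DR}. Being exact, it is given by tensoring with a bimodule that is projective over the Kronecker algebra. We compose it with the functor sending a $k[t_i]$-module $Z$ to the Kronecker module $(1,t_i\colon Z\rightrightarrows Z)$. The result is a $k[t_i]\otimes kQ_i$-module $L_i$, finitely generated projective over $k[t_i]$, such that $-\otimes_{k[t_i]}L_i$ is fully faithful on modules of finite length. Put
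\[R:=k[t_1,\ldots,t_d]\quad\text{and}\quad L:=L_1\otimes\cdots\otimes L_d.\]

Given $N\in\mod\Lambda$, let $h\in R$ be as in Lemma \ref{generic}. We choose irreducible polynomials $p_i\in k[t_i]$ successively, in such a way that $h(\alpha_1,\ldots,\alpha_i,t_{i+1},\ldots,t_d)$ is a nonzero polynomial whenever $\alpha_j\in\overline k$ is a root of $p_j$ for each $j\le i$. This is possible because only finitely many values of $\alpha_i$ are excluded at each step. Then $h$ is invertible in $R/(p_1^2,\ldots,p_d^2)$.

Applying $-\otimes_{k[t_i]}L_i$ to the non-split sequence
\[0\to k[t_i]/(p_i)\to k[t_i]/(p_i^2)\to k[t_i]/(p_i)\to0,\]
we get a non-split self-extension $\zeta_i$ of a $kQ_i$-module $X_i$. Let
\[X:=X_1\otimes\cdots\otimes X_d,\qquad\xi_i:=X_1\otimes\cdots\otimes X_{i-1}\otimes\zeta_i\otimes X_{i+1}\otimes\cdots\otimes X_d.\]
Each $\xi_i$ is the image under $-\otimes_RL$ of an exact sequence of $R_h$-modules, so it is $N$-exact. The K\"unneth isomorphism
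\[\Ext^*_\Lambda(X,X)\simeq\bigotimes_{i=1}^d\Ext^*_{kQ_i}(X_i,X_i)\]
sends $\xi_d\cdots\xi_1$ to $\pm\zeta_1\otimes\cdots\otimes\zeta_d$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main exact}]
Parts (a) and (b) follow from Theorem \ref{main d} together with \cite[Theorems 7.5 and 7.4]{HIO}, as recalled in Section 1.

(c) The equivalence $F:=\RHom_\XX(\TT,-)\colon\Db(\coh\XX)\to\Db(\mod\Lambda)$ sends $\TT$ to $\Lambda$. By Serre duality it sends $\TT\otimes_{\OO_\XX}\omega_\XX[d]$ to $D\Lambda$. Hence
\begin{equation}\label{geometric}
\Ext^i_\Lambda(D\Lambda,\Lambda)\simeq\Ext^{i-d}_\XX(\TT,\TT\otimes_{\OO_\XX}\omega_\XX^{-1}),
\end{equation}
which vanishes for $i<d$. Thus \eqref{H} holds, and Theorems \ref{main d} and \ref{main T} give the upper bounds.

For the lower bounds, take a nonempty affine open subset $U=\Spec R$ of $\XX$ and put $L:=\Hom_U(\TT|_U,\OO_U)$. For an $R$-module $Z$ of finite length, regarded as a sheaf on $\XX$, we have $F(Z)=Z\otimes_RL$. Given $N\in\mod\Lambda$, take $h$ as in Lemma \ref{generic} and a closed point $x\in\Spec R_h$.

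The Yoneda algebra of the skyscraper sheaf $\OO_x$ is the exterior algebra on the $d$-dimensional space $\Ext^1_\XX(\OO_x,\OO_x)$. A basis of this space is represented by short exact sequences of $R_h$-modules of finite length, and its product is nonzero. The images of these sequences under $F$ satisfy the assumption of Proposition \ref{ghost}.
\end{proof}

\section{Examples}

\subsection{A quiver without a bipartite orientation}
Let $Q$ be the quiver with arrows $1\to2$, $2\to3$ and $1\to3$, and let $H=kQ$. The underlying graph is a triangle, so none of its orientations is covered by \cite[(9.4)]{Ri}. The algebra $H^{\otimes d}$ has Loewy length $2d+1$, and Theorem \ref{main kQ} gives
\[\repdim H^{\otimes d}=\repdim T(H^{\otimes d})=d+2.\]
For $d=2$, if $I$ denotes the injective envelope of $H$, then
\[(H\otimes H)\ \oplus\ (DH\otimes DH)\ \oplus\ (I\otimes I)/(H\otimes H)\]
is an Auslander generator.

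\subsection{The cosyzygies cannot be omitted}\label{naive}
Let $\Lambda$ be $d$-representation-infinite with $d\ge2$, and let $N=\Lambda\oplus D\Lambda$. We show that
\[\gldim\End_\Lambda(N)=2d+1.\]
In particular $N$ is never an Auslander generator, in contrast to the case $d=1$.

Since $\Hom_\Lambda(D\Lambda,\Lambda)=0$, the algebra $\End_\Lambda(N)$ is a triangular matrix algebra with two copies of $\Lambda$ on the diagonal. Its global dimension is therefore at most $2d+1$. Conversely, let $Y=\nu_d^{-1}(\Lambda)$. Splicing the minimal projective resolution of $Y$ with the beginning of its minimal injective resolution, we get an exact sequence
\[0\to P_d\to\cdots\to P_0\to I^0\to\cdots\to I^{d-2}\to\Omega^{-(d-1)}Y\to0.\]
By \eqref{vanishing}, this is an $N$-resolution of length $2d-1$. The map $P_d\to P_{d-1}$ does not split, so Lemma \ref{Auslander}(b) gives the reverse inequality.

\subsection{Grassmannians}
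Let $k$ be algebraically closed of characteristic zero. Let $\XX$ be the Grassmannian of $r$-dimensional subspaces of $k^n$, where $0<r<n$, with tautological subbundle $\UU$, and put $d=r(n-r)$. Kapranov's tilting bundle \cite{Ka} is the sum $\TT$ of the Schur powers $\mathbb S^\alpha\UU$, where $\alpha$ runs over the partitions with at most $r$ rows and at most $n-r$ columns. Let $\Lambda=\End_\XX(\TT)$.

We have $\omega_\XX^{-1}=(\det\UU^\vee)^{n}$. So $\mathcal{H}om(\TT,\TT\otimes_{\OO_\XX}\omega_\XX^{-1})$ is a direct sum of bundles $\mathbb S^\gamma(\UU^\vee)$ for partitions $\gamma$, and these have no higher cohomology by the Borel-Weil-Bott theorem. The global dimension of $\Lambda$ is finite, and thus equals the largest $i$ with $\Ext^i_\Lambda(D\Lambda,\Lambda)\ne0$. Hence $\gldim\Lambda\le d$ by \eqref{geometric}; compare \cite{BF}. Theorem \ref{main exact}(c) now gives
\[\repdim\Lambda=\repdim T(\Lambda)=r(n-r)+2.\]

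\end{document}
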